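\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\dS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\hfill$\blacksquare$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Polynomial Bounds on the Localization Length of the Chalker-Coddington Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a cylinder of perimeter $2M$, the Chalker-Coddington network with scattering amplitudes $r,t$ is known to have a finite localization length $\xi_M$. We show first that $\xi_M\le CM^6/(rt)^2$ for all parameters. Second, near $r=t$ we bound $\xi_M$ from below by a positive power of $\min\{M,|r-t|^{-1}\}$, so the localization length diverges at the self-dual point. Third, we obtain dynamical localization on the cylinder for all parameters, with a rate polynomial in $1/M$.
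\end{abstract}

\section{Introduction}

Let $r,t\in(0,1)$ satisfy $r^2+t^2=1$. The \emph{nodes} of the network are the points $(a,b)\in\bZ^2$ with $a+b$ even; $a$ labels columns and $b$ labels rows. The \emph{links} are the segments joining diagonal neighbors. We identify a link with its midpoint, whose coordinates we call its abscissa and its height. A link points to the right if its height lies in $-\frac12+2\bZ$, and to the left otherwise. It points upwards if its abscissa lies in $-\frac12+2\bZ$, and downwards otherwise. Thus every link has a tail and a head, and at every node two opposite links come in and two go out.

Let $(\delta_x)$ be the canonical basis of $l^2$ over the links. Let $\dS$ be the unitary which at each node maps the incoming to the outgoing links by
\[\begin{pmatrix}t&-r\\ r&t\end{pmatrix},\]
the entries $t$ belonging to the right turns. The evolution operator is
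\[U=Z\dS,\qquad Z\delta_x=z_x\delta_x,\]
where the $z_x$ are independent and uniformly distributed on the unit circle $\bT$. Up to a shift of the labels by $(\frac12,\frac12)$ this is the operator of \cite[Section 4]{abj1}. Reading $b$ modulo $2M$ gives the model on the cylinder. Its transfer matrices belong to $U(M,M)$ and have Lyapunov exponents $\pm\lambda_1,\dots,\pm\lambda_M$ with $\lambda_1\ge\dots\ge\lambda_M\ge0$, which do not depend on the quasienergy \cite[Section 5]{abj1}. The localization length is
\[\xi_M:=1/\lambda_M.\]
We normalize the exponents per column; counting per pair of columns would only change constants.

Chalker and Coddington \cite{cc} proposed this network for an electron which drifts along the level lines of a smooth random potential in a strong magnetic field and tunnels at the saddle points. The point $r=t$ stands for the quantum Hall transition. Numerical work, reviewed in \cite{kok}, indicates that $\xi_M$ is of order $M$ at $r=t$. For $r\ne t$ it indicates that $\xi_M$ has a finite limit as $M\to\infty$, which diverges like a power of $|r-t|^{-1}$.

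Asch, Bourget and Joye \cite{abj1} proved that the exponents are simple, that $\xi_M<\infty$, and that the spectrum on the cylinder is pure point. Their argument for finiteness is qualitative, and their explicit bound on $\xi_M$ requires $rt$ to be exponentially small in $M$. In \cite{abj2} they proved dynamical localization for small $rt$; see \cite{hjs,kb,jsw} for related unitary models. We know of no earlier estimate of $\xi_M$ at general parameters and of no proof that $\xi_M$ is unbounded at $r=t$. For the Anderson model on a strip, Bourgain's bound \cite{b} on the localization length is exponential in the width, up to logarithmic factors in the exponent. Polynomial bounds are known for band and block matrices, which have many more random variables per slice \cite{d1,d2}, and for the classical mirror models on a cylinder, where Li \cite{l} obtained the exponent $10$. The preprint \cite{o} on the planar Anderson model also works by closing the ports of a scattering matrix. It relies on the symmetry of that matrix, which is absent here, and we use none of its results.

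The paper is arranged as follows; $C,c,\alpha$ denote positive absolute constants. Sections \ref{sec:amp} and \ref{sec:cond} collect properties of scattering amplitudes and relate $\lambda_M$ to the conductance. In section \ref{sec:upper} we prove
\[\xi_M\le C\,\frac{M^6}{(rt)^2}\qquad\text{for all }M,r,t.\]
In section \ref{sec:lower}, completed by two appendices, we prove
\[\xi_M\ge c\,\min\{M,|r-t|^{-1}\}^{\alpha}\qquad\text{if }|r-t|\le\tfrac14 .\]
In particular $cM^\alpha\le\xi_M\le CM^6$ at $r=t$, and $\liminf_{M}\xi_M$ diverges at least like a power as $r-t\to0$. Section \ref{sec:dyn} contains dynamical localization. These results fall short of the conjectured picture: we prove neither that $\xi_M$ is of order $M$ at $r=t$, nor that it is bounded in $M$ for every $r\neq t$.

\section{Scattering amplitudes}\label{sec:amp}

\subsection{Monotonicity and gluing}

This subsection applies to any network with a unitary $2\times2$ matrix at each node. For a finite set $D$ of links put $Z_D:=\sum_{e\in D}z_e|\delta_e\rangle\langle\delta_e|$, and for $x,y\notin D$ define
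\[A_D(y,x):=\langle\delta_y,(1-\dS Z_D)^{-1}\dS\delta_x\rangle,\qquad p_D(y,x):=\bE|A_D(y,x)|^2 .\]
When all $|z_e|<1$, the amplitude $A_D(y,x)$ is the sum over the paths from $x$ to $y$ whose intermediate links lie in $D$. Each path is weighted by its node amplitudes and by a factor $z_e$ for each intermediate link. Setting $z_e=0$ therefore removes $e$ from $D$. If $x$ or $y$ is replaced by a set of links in $p_D$, a sum over that set is meant. Conditioning on the phases in $D$ is written $\bE(\,\cdot\,|z_D)$.

\begin{lemma}\label{lem:basic}
Let $D\subset D'$ be finite.
\begin{enumerate}
\item $A_D(y,x)$ is holomorphic and bounded by $1$ on the open polydisc. Almost surely $\sum_{y\notin D}|A_D(y,x)|^2=1=\sum_{x\notin D}|A_D(y,x)|^2$.
\item For $x,y\notin D'$ we have $\bE(A_{D'}(y,x)|z_D)=A_D(y,x)$, hence $p_D(y,x)\le p_{D'}(y,x)$.
\item If $x\notin D'$ and $O\cap D'=\emptyset$, then
\[\sum_{y\in O}\bE\big(|A_{D'}(y,x)|^2\,\big|\,z_D\big)\le\sum_{y\in O\cup(D'\setminus D)}|A_D(y,x)|^2 .\]
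The same holds with the two arguments of the amplitudes exchanged.
\end{enumerate}
\end{lemma}

\pf The vector $\psi=(1-\dS Z_D)^{-1}\dS\delta_x$ solves $\psi=\dS(\delta_x+Z_D\psi)$, so $\|\psi\|^2=1+\|Z_D\psi\|^2$. Thus $\sum_{y\notin D}|\psi(y)|^2\le1$ on the polydisc, with equality on the torus wherever the inverse exists. It exists almost everywhere, since $\det(1-\dS Z_D)$ is a polynomial equal to $1$ at the origin. Transposition gives the other sum. Part 2 is the mean value property followed by Jensen's inequality. For part 3, sum the inequality $\bE(|A_{D'}(y,x)|^2|z_D)\ge|A_D(y,x)|^2$ over $y\notin O\cup D'$ and subtract from $1$. \ep

A \emph{region} $\Lambda$ is a finite set of nodes. A link is \emph{internal} if both its ends lie in $\Lambda$, an \emph{entrance} if only its head does, and an \emph{exit} if only its tail does. Entrances and exits are called \emph{ports}. We write $A_\Lambda,p_\Lambda,z_\Lambda$ when $D$ is the set of internal links. By lemma \ref{lem:basic}, $A_\Lambda$ is a unitary matrix from the entrances to the exits. Disjoint regions have independent amplitudes.

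\begin{lemma}\label{lem:glue}
Let $\Lambda$ be the disjoint union of $\Lambda_1$ and $\Lambda_2$. Let $x$ be an entrance of $\Lambda$ with head in $\Lambda_1$, and $y$ an exit of $\Lambda$. Below, $e$ runs over the links from $\Lambda_1$ to $\Lambda_2$, and $f$ over those from $\Lambda_2$ to $\Lambda_1$.
\begin{enumerate}
\item If the tail of $y$ is in $\Lambda_2$, then $p_\Lambda(y,x)\ge\sum_e p_{\Lambda_2}(y,e)\,p_{\Lambda_1}(e,x)$.
\item If the tail of $y$ is in $\Lambda_1$, then
\[p_\Lambda(y,x)\ge p_{\Lambda_1}(y,x)+\sum_{e,f}p_{\Lambda_2}(f,e)\,\bE\big(|A_{\Lambda_1}(y,f)|^2|A_{\Lambda_1}(e,x)|^2\big).\]
\end{enumerate}
\end{lemma}

\pf Expand $A_\Lambda(y,x)$ in the phases of the links joining the two regions. In the first case the coefficient of $z_e$ is $A_{\Lambda_2}(y,e)A_{\Lambda_1}(e,x)$. In the second case the constant term is $A_{\Lambda_1}(y,x)$, and the coefficient of $z_ez_f$ is $A_{\Lambda_1}(y,f)A_{\Lambda_2}(f,e)A_{\Lambda_1}(e,x)$. Bessel's inequality and independence give both claims. \ep

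\subsection{Symmetries}

The transitions of modulus $r$ go around the faces whose center has coordinates (odd, even). Those of modulus $t$ go around the faces with center (even, odd). Call an isometry $\sigma$ a \emph{symmetry} if it maps nodes to nodes and preserves these two classes of faces; for $r=t$ the second requirement is dropped. A symmetry either preserves the directions of all links or reverses all of them.

Two unitary $2\times2$ matrices whose entries have the same moduli differ by diagonal unitary factors on the left and on the right. These factors can be absorbed into the phases, and reversing the links amounts to transposition. Hence the family $|A_\Lambda(y,x)|$ has the same law as $|A_{\sigma\Lambda}(\sigma y,\sigma x)|$ in the preserving case, and as $|A_{\sigma\Lambda}(\sigma x,\sigma y)|$ in the reversing case. We shall use the following symmetries.
\begin{itemize}
\item Preserving: the translations by $2\bZ^2$, the quarter turns about the center of a face and, for $r=t$ only, the reflection $(a,b)\mapsto(b,a)$.
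\item Reversing: the reflections in the lines $a=k$, $b=k$ and $a+b=2k+1$, where $k\in\bZ$.
\end{itemize}
The translations and the reflections in $b=k$ also act on the cylinder.

\section{Conductance and characteristic exponents}\label{sec:cond}

Let $\Sigma_N$ be the region $1\le a\le N$ of the cylinder. It has $M$ entrances and $M$ exits on each side. Let $T_N$ be the block of $A_{\Sigma_N}$ from the left entrances to the right exits. With $\|\cdot\|_2$ the Hilbert-Schmidt norm, define
\[g_N:=\|T_N\|_2^2\le M,\qquad G_N:=\bE g_N .\]
By unitarity, the block from the left entrances to the left exits has squared norm $M-g_N$, and the block from right to left has squared norm $g_N$. By lemma \ref{lem:basic}, $G_N$ is nonincreasing in $N$.

\begin{propo}\label{prop:lyap}
$\displaystyle\lambda_M=-\lim_{N\to\infty}\frac1{2N}\,\bE\log g_N$.
\end{propo}

\pf Order the amplitudes on each side of $\Sigma_N$ into right movers and left movers. The transfer matrix then lies in $U(M,M)$, and its upper left block is $(T_N^*)^{-1}$. Let $e^{\pm s_1},\dots,e^{\pm s_M}$ be its singular values, with $s_1\ge\dots\ge s_M\ge0$. By the Cartan decomposition of $U(M,M)$, that block has singular values $\cosh s_i$. Hence $1\le g_N\cosh^2s_M\le M$. Finally, $s_M/N$ is bounded and tends to $\lambda_M$ almost surely. \ep

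The next lemma is a form of the dimension-free estimate of \cite[Lemma 3.1]{aenss}.

\begin{lemma}\label{lem:sub}
There is an absolute constant $C_1\ge1$ such that, for $N$ even,
\[\bE g_{N+N'}^{1/4}\le C_1\,\bE g_N^{1/4}\;\bE g_{N'}^{1/4}.\]
\end{lemma}

\pf Let $K$ be a contraction and $u$ a vector. The function $F(w)=\langle u,(1-wK)^{-1}u\rangle$ has nonnegative real part in the unit disc. So $|F|^{1/2}\le\sqrt2\,{\rm Re}\,F^{1/2}$, and the mean of $|F|^{1/2}$ over $\bT$ is at most $\sqrt2\|u\|$. By polarization and scaling, with $dl$ the normalized Lebesgue measure,
\[\int_\bT|\langle u,(1-wK)^{-1}v\rangle|^{1/2}dl(w)\le C\|u\|^{1/2}\|v\|^{1/2}.\]
Let $\zeta,\zeta'$ be independent standard complex Gaussian vectors and $X$ a matrix. Then $|\langle\zeta,X\zeta'\rangle|$ has second moment $\|X\|_2^2$ and fourth moment at most $4\|X\|_2^4$. By H\"older's inequality its moment of order $\frac12$ is at least $c\|X\|_2^{1/2}$. Taking $u=X_2^*\zeta$ and $v=X_1\zeta'$ above, we get
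\begin{equation}\label{eq:weak}
\int_\bT\|X_2(1-wK)^{-1}X_1\|_2^{1/2}dl(w)\le C_1\|X_2\|_2^{1/2}\|X_1\|_2^{1/2}.
\end{equation}
Now cut $\Sigma_{N+N'}$ after column $N$. Let $Z_+,Z_-$ be the diagonal matrices of the phases on the right and left moving links of the cut. Let $R,R'$ be the reflection blocks of the two parts as seen from the cut, and $T'$ the transmission block of the second part. Then
\[T_{N+N'}=T'(1-Z_+RZ_-R')^{-1}Z_+T_N .\]
The law is unchanged if $Z_+$ is replaced by $wZ_+$ with $w\in\bT$. Average over $w$ using (\ref{eq:weak}), and use the independence of $T'$ and $T_N$. \ep

\section{Polynomial bound on the localization length}\label{sec:upper}

We show that each block of $4M$ columns sends back a definite part of the transmitted current, wherever this current is located on the circle. The returning paths are made by gluing a path to its mirror image. This device comes from planar percolation and is used for the mirror models in \cite{l}; lemma \ref{lem:glue} makes it available in the presence of interference. Put $\kappa:=\min\{r^2,t^2\}\ge(rt)^2$.

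\begin{theorem}\label{thm:upper}
For all $M,r,t$ there is an even integer $N_0\le CM^6/(rt)^2$ such that
\begin{equation}\label{eq:decay}
\bE g_{jN_0}^{1/4}\le e^{-j}\qquad(j\ge1).
\end{equation}
Consequently
\[\xi_M\le C\,\frac{M^6}{(rt)^2}.\]
\end{theorem}

\pf The proof rests on lemma \ref{lem:return} below. Put $n=4M$ and $\gamma_j:=G_{jn}/M$. Apply part 2 of lemma \ref{lem:glue} with $\Lambda_1=\Sigma_{jn}$ and with $\Lambda_2$ the next $n$ columns, which form a translate of $\Sigma_n$. Sum over the left entrances $x$ and the left exits $y$. By lemma \ref{lem:return}, each factor $p_{\Lambda_2}(f,e)$ is at least $\kappa\gamma_1^4/(1024M)$. Moreover
\[\sum_{x,e}|A_{\Lambda_1}(e,x)|^2=\sum_{y,f}|A_{\Lambda_1}(y,f)|^2=g_{jn}.\]
Therefore
\[M-G_{(j+1)n}\ge M-G_{jn}+\frac{\kappa\gamma_1^4}{1024M}\,\bE g_{jn}^2 .\]
Since $\bE g_{jn}^2\ge M^2\gamma_j^2$ and $\gamma_1\ge\gamma_j$, we obtain
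\[\gamma_{j+1}\le\gamma_j-\frac{\kappa}{1024}\gamma_j^6 .\]
The inequality $(1-s)^{-5}\ge1+5s$ gives $\gamma_{j+1}^{-5}\ge\gamma_j^{-5}+5\kappa/1024$. As $\gamma_1\le1$, it follows that
\[G_{jn}\le3M(\kappa j)^{-1/5}.\]
Choose $N_0=n\lceil CM^5/\kappa\rceil$ with $C$ so large that $C_1G_{N_0}^{1/4}\le e^{-1}$. Lemma \ref{lem:sub} and Jensen's inequality give
\[C_1\bE g_{jN_0}^{1/4}\le\big(C_1\bE g_{N_0}^{1/4}\big)^j\le e^{-j},\]
which proves (\ref{eq:decay}). Thus $\bE\log g_{jN_0}\le-4j$, and $\lambda_M\ge2/N_0$ by proposition \ref{prop:lyap}. \ep

Two lemmata remain to be proved. In both of them $n=4M$.

\begin{lemma}\label{lem:return}
Let $\gamma=G_n/M$. For every left entrance $x$ and every left exit $y$ of $\Sigma_n$,
\[p_{\Sigma_n}(y,x)\ge\frac{\kappa\gamma^4}{1024M}.\]
\end{lemma}

\pf The heights of $x$ and $y$ add up to an even integer $2k$. The reflection $\sigma:b\mapsto2k-b$ is a reversing symmetry of the cylinder, and $\sigma x=y$. Let $L$ be the set of nodes of $\Sigma_n$ in the two fixed rows $k$ and $k+M$. It has $n$ elements.

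If the head of $x$ lies in $L$, it is also the tail of $y$. Then $p_{\Sigma_n}(y,x)\ge\kappa$ and we are done. This always happens for $M=1$.

Otherwise $\Sigma_n$ is the disjoint union of $P$, $L$ and $\sigma P$, where $P$ consists of $M-1$ consecutive rows and contains the head of $x$. Let $q$ be the sum of $p_P(e,x)$ over the exits $e$ with head in $L$. Let $h$ be the same sum over the exits with head in column $n+1$. The remaining exits of $P$ are left exits of $\Sigma_n$, and by lemma \ref{lem:basic} their total weight does not exceed their weight in $\Sigma_n$. All left entrances of $\Sigma_n$ are equivalent under translation, so the latter weight is at most $1-\gamma$. Hence $q+h\ge\gamma$. The region $P$ is a copy of a planar rectangle, and lemma \ref{lem:turn} gives $q\ge h^2/4$. Since $q$ or $h$ is at least $\gamma/2$, we conclude that $q\ge\gamma^2/16$.

There are at most $n$ links $e$ from $P$ to $L$. For each of them, $\sigma e$ leads from the head of $e$ into $\sigma P$, and $p_L(\sigma e,e)\ge\kappa$. By symmetry $p_{\sigma P}(y,\sigma e)=p_P(e,x)$. Apply part 1 of lemma \ref{lem:glue} first to $P,L$ and then to $P\cup L,\sigma P$. With the Cauchy-Schwarz inequality this gives
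\[p_{\Sigma_n}(y,x)\ge\kappa\sum_e p_P(e,x)^2\ge\frac{\kappa q^2}{n}\ge\frac{\kappa\gamma^4}{1024M}.\]
\ep

\begin{lemma}\label{lem:turn}
Let $P$ be a rectangle in the plane with columns $1,\dots,n$ and $M-1$ rows, and let $x$ be an entrance with tail in column $0$. Let $q$, respectively $h$, be the sum of $p_P(e,x)$ over the exits with head in the columns $1,\dots,n$, respectively in column $n+1$. Then $q\ge h^2/4$.
\end{lemma}

\pf Let $Q$ be the square $1\le a,b\le n$. Let $I$ be the set of its $M$ left entrances with head $(1,b)$, where $b$ is odd and $M<b\le3M$. For $x'\in I$, the vertical translation taking $x$ to $x'$ is a symmetry and maps $P$ into $Q$. Exits of the translated rectangle with head in column $0$ or $n+1$ are exits of $Q$ as well. So parts 1 and 2 of lemma \ref{lem:basic} give
\begin{equation}\label{eq:two}
p_Q(O_{\rm right},x')\ge h,\qquad p_Q(O_{\rm lat},x')\le q .
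\end{equation}
Here $O_{\rm right}$ and $O_{\rm lat}$ are the sets of exits of $Q$ with head in column $n+1$ and in the columns $1,\dots,n$.

The reflection $\sigma$ in the line $a+b=n+1$ is a reversing symmetry. It exchanges the triangle $\Delta=Q\cap\{a+b\le n\}$ with $Q\setminus\Delta$, and it maps $I$ into $O_{\rm lat}$. Let $H$ be the set of links from $\Delta$ to $\sigma\Delta$. There are at most $n$ of them, and each is fixed by $\sigma$. The triangle $\Delta$ contains the heads of the links in $I$ and has no node in column $n$. Hence part 3 of lemma \ref{lem:basic} and (\ref{eq:two}) give $p_\Delta(H,x')\ge h$ for all $x'\in I$. By lemma \ref{lem:glue} and symmetry,
\[Mq\ge p_Q(\sigma I,I)\ge\sum_{e\in H}p_{\sigma\Delta}(\sigma I,e)\,p_\Delta(e,I)=\sum_{e\in H}p_\Delta(e,I)^2\ge\frac{(Mh)^2}{4M}.\]
\ep

\begin{remark}
The argument keeps only paths which cross a few prescribed lines a minimal number of times. This is where the powers of $M$ are lost, and we do not expect the exponent $6$ to be sharp.
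\end{remark}

\section{Divergence of the localization length}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There are absolute constants $c,\alpha>0$ such that, for all $M$ and $|r-t|\le\frac14$,
\[\xi_M\ge c\,\min\{M,|r-t|^{-1}\}^\alpha .\]
In particular $\xi_M\ge cM^\alpha$ for $r=t$.
\end{theorem}

We regard $-\log|A_\Lambda(y,x)|\ge0$ as the \emph{cost} of passing from $x$ to $y$ through $\Lambda$. The strategy is modeled on the vanishing of the time constant in critical first passage percolation \cite{k}. An index argument shows that cheap crossings occur on every scale with probability bounded below. An induction over scales then turns this into a sublinear bound on the expected cost. The following lemma plays the role of the triangle inequality.

\begin{lemma}\label{lem:chain}
Let $\Lambda_1,\dots,\Lambda_k$ be disjoint subregions of $\Lambda$. Suppose that $e_{j-1}$ is an entrance and $e_j$ an exit of $\Lambda_j$, and that $e_0,e_k$ are ports of $\Lambda$. Let $F$ be the set of internal links of $\Lambda$ which are ports of some $\Lambda_j$, and let $\bE_F$ denote the average over their phases. Put $B=-\log|A_\Lambda(e_k,e_0)|$. Then
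\[\bE_FB\le-\sum_{j=1}^k\log|A_{\Lambda_j}(e_j,e_{j-1})|.\]
If $A_\Lambda(e_k,e_0)$ does not vanish identically, then also $\bE(B-\bE_FB)^2\le4|F|$.
\end{lemma}

\pf The logarithm of the modulus of a bounded holomorphic function is subharmonic in each variable. So $\bE_FB$ can only increase if we set $z_e=0$ for all $e\in F\setminus\{e_1,\dots,e_{k-1}\}$. The amplitude then equals $z_{e_1}\cdots z_{e_{k-1}}\prod_jA_{\Lambda_j}(e_j,e_{j-1})$, which gives the first claim.

As a function of a single phase $z$, the amplitude is a quotient of two affine functions. For $|s|\le1$ the variance of $\log|1-sz|$ is $\frac12\sum_{j\ge1}|s|^{2j}j^{-2}<1$. Hence the variance of $B$ in any one phase is at most $4$. The Efron-Stein inequality \cite{es} bounds the variance of a function of independent variables by the sum of its expected variances in the single variables. This gives the second claim. \ep

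\begin{defi}
Let $x$ be a link in the plane, and let $v$ be the horizontal or the vertical unit vector along which $x$ points. The pair $x$, $y=x+nv$ is a \emph{bridge of length} $n\ge1$. Its \emph{diamond} is the set of nodes in the closed square with diagonal $[x,y]$. Its \emph{cost} is the cost of passing from $x$ to $y$ through the diamond.
\end{defi}

\begin{propo}\label{prop:bridge}
There are absolute constants $C_0$ and $\beta>0$ with the following property. If $|r-t|\le\frac14$ and $n\le|r-t|^{-1/4}$, then the cost $B$ of every bridge of length $n$ satisfies $\bE B\le C_0n^{1-\beta}$.
\end{propo}

This is proved in Appendix 2, using the crossing estimate of Appendix 1.

\medskip
\noindent{\bf Proof of theorem \ref{thm:lower}.} Let $n$ be the integer part of $\min\{M,|r-t|^{-1/4}\}$. The diamond of a horizontal bridge of length $n$ embeds in the cylinder without wrapping around. So $\Sigma_{jn}$ contains $j$ consecutive diamonds which lead from a left entrance $e_0$ to a right exit $e_j$. We have $g_{jn}\ge|A_{\Sigma_{jn}}(e_j,e_0)|^2$, and lemma \ref{lem:chain} with proposition \ref{prop:bridge} gives
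\[-\bE\log g_{jn}\le2jC_0n^{1-\beta}.\]
By proposition \ref{prop:lyap}, $\lambda_M\le C_0n^{-\beta}$. The theorem follows with $\alpha=\beta/4$. \ep

\section{Dynamical localization}\label{sec:dyn}

The estimate (\ref{eq:decay}) also strengthens the spectral localization of \cite[Section 8]{abj1}. We use the rank one averaging method of \cite{ai}; see \cite{hjs} for the unitary case.

\begin{theorem}\label{thm:dyn}
For all $M,r,t$, and any two links $x,y$ of the cylinder whose abscissas differ by $d\ge0$,
\[\bE\sup_{f\in C(\bT),\,\|f\|_\infty\le1}|\langle\delta_y,f(U)\delta_x\rangle|\le CM^{1/6}\exp\Big(-c\,\frac{(rt)^2d}{M^6}\Big).\]
\end{theorem}

\pf We may assume $d\ge4$. By Fej\'er's theorem and monotone convergence, it suffices to treat trigonometric polynomials $f$ of bounded degree, with constants independent of the degree. For such $f$ the matrix element is unchanged if we truncate the cylinder far from $x$ and $y$ and, at each end, identify every exit with an entrance. So let $U$ act on this finite network, and let $\mu$ be the spectral measure of $\delta_x$.

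For $k\ge1$, $\langle\delta_x,U^k\delta_x\rangle$ is a polynomial in $z_x$ without constant term. Hence the average of $\mu$ over $z_x$ is $dl$. Let $Z'$ be $Z$ with $z_x$ replaced by $0$, and put
\[\Gamma(\omega):=\langle\delta_y,(1-\bar\omega Z'\dS)^{-1}\delta_x\rangle .\]
This function does not depend on $z_x$. The inverse exists for all but finitely many $\omega\in\bT$, and the exceptional set has $\mu$-measure zero for almost every $z_x$. If $U\varphi=\omega\varphi$, then $(1-\bar\omega Z'\dS)\varphi=\varphi(x)\delta_x$, so $\varphi(y)=\Gamma(\omega)\varphi(x)$ for nonexceptional $\omega$. Expanding in eigenvectors, the supremum is at most $\int|\Gamma|\,d\mu$. By rotation invariance of the phases, this integral has expectation $\bE|\Gamma(1)|$.

Let $D$ consist of all links except $x$ and $y$, and put $u=A_D(y,x)$ and $s=A_D(y,y)$. Then
\[\Gamma(1)=\frac{z_yu}{1-z_ys},\qquad|u|^2+|s|^2=1 .\]
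The average of $|\Gamma(1)|^2$ over $z_y$ is at most $1$, and that of $|\Gamma(1)|^{1/2}$ is at most $\sqrt2|u|^{1/2}$. By H\"older's inequality,
\[\bE|\Gamma(1)|\le2\,\bE|u|^{1/3}\le2\,p_D(y,x)^{1/6}.\]
There is a translate of $\Sigma_N$, with $N\ge d-3$, whose ports lie strictly between $x$ and $y$. Apply part 3 of lemma \ref{lem:basic} to remove from $D$ the ports on the side facing $y$. Then apply its transposed form to remove the ports on the side facing $x$. This gives $p_D(y,x)\le G_N$. Finally, $g_N\le M$, the monotonicity of $G_N$ and (\ref{eq:decay}) give $G_N\le Me^{-\lfloor N/N_0\rfloor}$. \ep

\section{Appendix 1}

We prove that rectangles are crossed near the self-dual point. For a rectangle $R$ in the plane, let $\tau(R)$ be the sum of $|A_R(y,x)|^2$ over the entrances $x$ with tail to the left of $R$ and the exits $y$ with head to the right of $R$. We use the same notation for the other three crossing directions.

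\begin{propo}\label{prop:cross}
Let $m$ be even and larger than an absolute constant, and let $|r-t|\le m^{-4}$. There is a rectangle $R$ with $m$ columns and at most $3m$ rows whose crossing from left to right satisfies
\[\bP\big(\tau(R)\ge\tfrac14m^{-3}\big)\ge10^{-3}.\]
\end{propo}

The integer used in the proof is a finite volume form of the index of a pair of projections \cite{ass}, or of the flow of a unitary \cite{ki}. It was applied to interfaces of this model in \cite{abj3}. That an index can obstruct localization is the idea behind \cite{gks}.

\medskip
\pf In steps 1 to 3 we take $r=t$.

\emph{Step 1: a local approximation.} Divide the square $1\le a,b\le8m$ into cells of side $m$, labeled by $(i,j)\in\{1,\dots,8\}^2$. Let $W$ be the scattering matrix of the square; it has at most $16m$ columns. For an entrance $x$, let $\Lambda_x$ be the union of the cell containing the head of $x$ and its at most eight neighboring cells. For the exits $y$ of the square put $\widetilde W(y,x):=A_{\Lambda_x}(y,x)$. By lemma \ref{lem:basic},
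\[\bE\big(\|(W-\widetilde W)\delta_x\|^2\,\big|\,z_{\Lambda_x}\big)=1-\|\widetilde W\delta_x\|^2 .\]
The right side is the sum of $|A_{\Lambda_x}(y,x)|^2$ over the exits of $\Lambda_x$ which lead into the rest of the square.

Such an exit crosses a side of $\Lambda_x$ which is not on the boundary of the square. Let $R$ be the row or column of cells of $\Lambda_x$ along that side. It has thickness $m$ and length at most $3m$, and it does not contain the head of $x$. By the transposed form of part 3 of lemma \ref{lem:basic}, the contribution of this side has conditional expectation, given $z_R$, at most $\tau(R)$. Here $\tau$ is taken in the outward direction.

At most $256$ such directed rectangles occur. Let $\mathcal G$ be the event that $\tau(R)<m^{-3}$ for all of them. For a given $x$, the conditions on its own at most four rectangles depend only on $z_{\Lambda_x}$. Keeping only these, we get $\bE(\|(W-\widetilde W)\delta_x\|^2\,1_{\mathcal G})\le4m^{-3}$. So $\eta:=\|W-\widetilde W\|_2$ satisfies $\bE(\eta^21_{\mathcal G})\le64m^{-2}$, and
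\begin{equation}\label{eq:eta}
\bP(\mathcal G\cap\{\eta>30/m\})\le\tfrac1{10}.
\end{equation}

\emph{Step 2: two integers with odd sum.} Let $\Pi$ and $\Pi'$ project onto the entrances and onto the exits of the square which have an endpoint in $[1,4m]^2$. Let $\chi_1$ project onto the entrances with head in the cells $(1,4),(1,5)$. Let $\chi_2$ do the same for the cells $(4,1),(5,1)$, and let $\chi_0=1-\chi_1-\chi_2$. Put
\[Q=W^*\Pi'W,\qquad\widetilde Q=\widetilde W^*\Pi'\widetilde W,\qquad X_i=\tr\chi_i\widetilde Q\quad(i=1,2).\]
Suppose that $\eta\le30/m\le1$. Then $\|Q-\widetilde Q\|_2\le3\eta$.

For $x$ in the range of $\chi_0$, the region $\Lambda_x$ is contained in $[1,4m]^2$ or disjoint from it. Thus $\Pi'\widetilde W\chi_0=\widetilde W\Pi\chi_0$, and
\begin{equation}\label{eq:chi0}
\|(Q-\Pi)\chi_0\|_2=\|(\Pi'W-W\Pi)\chi_0\|_2\le2\eta .
\end{equation}
The regions $\Lambda_x$ belonging to $\chi_1$ lie in the cells $\{1,2\}\times\{3,\dots,6\}$. Those belonging to $\chi_2$ lie in the cells $\{3,\dots,6\}\times\{1,2\}$. These sets are disjoint, so $\chi_2\widetilde Q\chi_1=0$. Together with (\ref{eq:chi0}) this gives $\|(1-\chi_i)Q\chi_i\|_2\le5\eta$ for $i=1,2$. Since $Q$ is an orthogonal projection,
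\[\tr\big(\chi_iQ\chi_i-(\chi_iQ\chi_i)^2\big)=\|(1-\chi_i)Q\chi_i\|_2^2\le25\eta^2 .\]
The eigenvalues of $\chi_iQ\chi_i$ lie in $[0,1]$, so $\tr\chi_iQ$ is within $50\eta^2$ of an integer. Now use $|\tr X|\le4\sqrt m\,\|X\|_2$ for matrices $X$ on the entrances, the identity $\tr Q=\tr\Pi'$, and (\ref{eq:chi0}). We find
\[{\rm dist}(X_i,\bZ)=O(m^{-1/2}),\qquad X_1+X_2=\nu+O(m^{-1/2}),\]
where $\nu:=\tr\Pi'-\tr\Pi\chi_0$ is a deterministic integer.

The reflection $(a,b)\mapsto(b,a)$ permutes the ports counted by $\Pi$ and $\Pi'$. It fixes exactly one of them, the link joining $(1,1)$ and $(0,0)$. So $\tr\Pi+\tr\Pi'$ is odd. It also exchanges $\chi_1$ and $\chi_2$, so
\[\nu=\tr\Pi'-\tr\Pi+2\tr\Pi\chi_1\quad\text{is odd.}\]

\emph{Step 3: self-duality.} Let $Y_i:=\lfloor X_i+\frac12\rfloor$. The variables $Y_1,Y_2$ are independent, because they depend on disjoint regions. They have the same law, because the above reflection is a symmetry for $r=t$. As $\nu$ is odd, the equality $Y_1+Y_2=\nu$ forces exactly one of them to exceed $\nu/2$. This has probability at most $\frac12$. By step 2, the equality holds whenever $\eta\le30/m$ and $m$ is large. With (\ref{eq:eta}) we get $\bP(\mathcal G)\le\frac35$. Hence one of the rectangles satisfies
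\[\bP(\tau(R)\ge m^{-3})\ge\tfrac1{640}.\]
After quarter turns we may assume that it is crossed from left to right.

\emph{Step 4: perturbation.} Let $\dS_0$ be the operator $\dS$ at $r=t$, so that $\|\dS-\dS_0\|\le|r-t|$. Let $D$ be the set of internal links of $R$, and let $P_{\rm in},P_{\rm out}$ project onto its entrances and exits. The two scattering matrices of $R$ differ by
\[P_{\rm out}(1-\dS Z_D)^{-1}\,(\dS-\dS_0)\,(1-Z_D\dS_0)^{-1}P_{\rm in}.\]
For $e\in D$ and an entrance $x$, the $(e,x)$ entry of $(1-Z_D\dS_0)^{-1}$ equals
\[\frac{z_eA_{D\setminus\{e\}}(e,x)}{1-z_es},\qquad s=A_{D\setminus\{e\}}(e,e),\]
with the amplitudes taken at $r=t$. The squared moduli sum over $x$ to at most $(1-|s|^2)/|1-z_es|^2$, whose mean is at most $1$. Thus $\bE\|(1-Z_D\dS_0)^{-1}P_{\rm in}\|_2^2\le Cm^2$. By transposition the same bound holds for the left factor. So the difference has expected Hilbert-Schmidt norm at most $Cm^2|r-t|\le Cm^{-2}$. By Markov's inequality, $\tau(R)^{1/2}$ changes by more than $\frac12m^{-3/2}$ with probability $O(m^{-1/2})$. The proposition follows. \ep

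\section{Appendix 2}

We prove proposition \ref{prop:bridge}. Put $u_n:=C_0n^{1-\beta}$. We show by induction on $n\le|r-t|^{-1/4}$ that the cost $B$ of every bridge of length $n$ satisfies
\begin{equation}\label{eq:ind}
\bE B\le u_n,\qquad\|B\|_{L^2}\le3u_n .
\end{equation}
The constants are chosen in this order: a large integer $K$, a small $\beta\le\frac12$, a large $n_0$, and a large $C_0$.

Since $|r-t|\le\frac14$, we have $r,t\ge\frac12$. Apply lemma \ref{lem:chain} to the $n$ single nodes along the axis of the bridge. This gives $\bE B\le n\log2$ and $\|B\|_{L^2}\le n\log2+4\sqrt n$, so (\ref{eq:ind}) holds for $n\le n_0$ if $C_0$ is large. Now let $n>n_0$ and assume (\ref{eq:ind}) for all smaller lengths. After quarter turns we may assume that the bridge points to the right. We bound its cost in two ways.

\subsection{Subdivision}

Cut the bridge into $K$ consecutive bridges of lengths at most $2n/K$. Their diamonds are disjoint, lie in the large diamond, and have at most $Cn$ ports altogether. Let $S$ be the sum of their costs, which are independent. By the induction hypothesis and concavity,
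\[\bE S\le K^\beta u_n,\qquad\|S-\bE S\|_{L^2}\le3\sqrt K\,C_0(2n/K)^{1-\beta}\le6K^{\beta-1/2}u_n .\]
Lemma \ref{lem:chain} gives $B\le S+(B-\bE_FB)$, and the last term has $L^2$ norm at most $C\sqrt n\le Cu_n/C_0$. Hence
\begin{equation}\label{eq:tail}
\|(B-K^\beta u_n)_+\|_{L^2}\le\theta u_n,\qquad\theta:=6K^{\beta-1/2}+C/C_0 .
\end{equation}

\subsection{Use of a cheap crossing}

Put $m=2\lfloor n/200\rfloor$ and $\ell=\lfloor n/4000\rfloor$.

First we describe a \emph{connector}. Consider two links pointing to the right, whose abscissas differ by $\ell$ or $\ell+1$ and whose heights differ by at most $\ell/2$. They can be joined by at most three bridges of length at most $\ell$. Go horizontally to a link, within distance one of the middle, which points in the required vertical direction. Then go vertically to the final height, and then horizontally again. The diamonds lie strictly between the two abscissas, and they are disjoint. Indeed, two diamonds meeting at a right angle could share only points of the line through their common link and perpendicular to it, and this line contains no node.

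Let $R$ be the rectangle of proposition \ref{prop:cross}. If $\tau(R)\ge\frac14m^{-3}$, then some left entrance and some right exit are joined through $R$ at cost at most $3\log n$. Cover the heights of the ports of $R$ by at most $500$ intervals of length $\ell/4$. Then there are two deterministic intervals $I,J$ such that, with probability at least $c_1:=10^{-3}\cdot500^{-2}$, such a pair exists with entrance height in $I$ and exit height in $J$.

Translate $R$, together with $I$ and $J$, by an element of $2\bZ^2$ so that:
\begin{itemize}
\item its left ports are at horizontal distance $n/2-m$ from the start of the bridge, up to an error of $2$;
\item the height of the bridge is within distance $2$ of $I$.
\end{itemize}
Let $R'$ be the mirror image of $R$ in a line $a=k$. Choose $k$ so that the left ports of $R'$ lie $\ell$ or $\ell+1$ to the right of the right ports of $R$. This reflection is a reversing symmetry. So with probability at least $c_1$, and independently of $R$, the rectangle $R'$ is crossed from a height in $J$ to a height in $I$ at cost at most $3\log n$.

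Let $\mathcal E$ be the event that both crossings occur, and let $\mathcal F$ be the $\sigma$-algebra generated by $z_R$ and $z_{R'}$. Then $\mathcal E\in\mathcal F$ and $\bP(\mathcal E)\ge\pi_0:=c_1^2$. On $\mathcal E$, select the two crossings by a fixed rule and join the ends of the bridge by the chain
\[\text{bridge, connector, }R,\text{ connector, }R',\text{ connector, bridge}.\]
The first and last pieces run along the axis and have total length at most $n-2m$. The other pieces lie within distance $n/10$ of the center. So all pieces lie in the large diamond, and they are disjoint because they occupy different columns.

The chain is determined by $\mathcal F$, and the phases inside its diamonds are independent of $\mathcal F$. Apply lemma \ref{lem:chain} to each possible chain and use the induction hypothesis. On $\mathcal E$ we get
\[\bE(B|\mathcal F)\le2C_0\Big(\frac{n-2m}2\Big)^{1-\beta}+9C_0\ell^{1-\beta}+6\log n .\]
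For $n_0$ large we have $2m/n\ge0.019$, and always $\ell/n\le1/4000$. So the right side, divided by $u_n$, is at most
\[2^\beta\,0.981^{1-\beta}+9\cdot4000^{\beta-1}+C/C_0 .\]
This is less than $0.99$ if $\beta$ is below an absolute constant and $C_0$ is large. Thus
\begin{equation}\label{eq:gain}
\bE(B\,1_{\mathcal E})\le0.99\,\bP(\mathcal E)\,u_n .
\end{equation}

\subsection{End of the induction}

Choose $K$ with $12K^{-1/2}\le\pi_0/800$. Then take $\beta$ so small that (\ref{eq:gain}) applies and $K^\beta\le1+\pi_0/400$. Finally take $C_0$ so large that, in addition to the earlier requirements, $\theta\le\pi_0/400$. By (\ref{eq:tail}),
\[\|B\|_{L^2}\le(K^\beta+\theta)u_n\le3u_n .\]
Using (\ref{eq:gain}) on $\mathcal E$ and (\ref{eq:tail}) on its complement,
\[\frac{\bE B}{u_n}\le0.99\,\bP(\mathcal E)+(1-\bP(\mathcal E))K^\beta+\theta\le1-\frac{\pi_0}{100}+\frac{\pi_0}{200}\le1 .\]
This proves (\ref{eq:ind}), and with it proposition \ref{prop:bridge}. \ep

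\end{document}
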